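\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\one}{\mathbf 1}
\newcommand{\CalA}{\mathcal A}
\newcommand{\CalC}{\mathcal C}
\newcommand{\CalF}{\mathcal F}
\newcommand{\lin}{{\rm lin}}
\newcommand{\HS}{{\rm HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{The nonlinear wake of a point charge\\ moving through an electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slowing down of ions in metals and dense plasmas is commonly computed from Lindhard's linear theory of the wake of a uniformly moving charge. We construct this wake as an exact traveling wave of the nonlinear Hartree equation with Coulomb interaction in $\R^3$, for any fixed point charge in a sufficiently dense gas. All velocities are allowed at positive temperature, and all velocities below the Fermi velocity at zero temperature. We prove Lindhard's formula for the drag, with an error bound, and show that the potential decays in mean square exactly like $|x|^{-2}$, more slowly than linear theory predicts. The difficulty is that this rate is critical for the scattering problem that determines the density. We sum the Born series of the density in a scale-invariant norm, using a telescoping identity to cancel a logarithmic divergence at second order.
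\end{abstract}

\tableofcontents

\section{Introduction}

An ion passing through an electron gas carries with it a screening cloud, which lags behind the ion and pulls it back. This picture, due to Fermi and Teller, Lindhard, and Neufeld and Ritchie \cite{FT,Li,NR}, underlies the theory of electronic stopping. Its usual form is obtained by linearizing the self-consistent field equations. Here we prove that the nonlinear equations have such a solution, with a true point charge, the true Coulomb interaction, and no collisions or damping. We also compare the solution with the linear theory, which turns out to be right about the drag and wrong about the far field.

Mathematically, a moving charge differs from a charge at rest in that the state of the gas is no longer a function of the Hamiltonian. It must be found by solving a scattering problem at every energy in the continuous spectrum, down to the threshold. The scattered electrons produce a potential of size $|x|^{-2}$, whose total cross section is infinite, and this potential is fed back into the scattering problem. Our main estimate, Proposition \ref{key}, shows that the density is nevertheless an analytic function of the potential in a space with exactly this decay.

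\subsection{Ions, wakes, and stopping}

Consider the Hartree, or reduced Hartree--Fock, equation for the density matrix $\Gamma(t)$ of an electron gas in a neutralizing background, with a charge $Z\in\R$ moving at constant velocity $2v$:
\begin{equation}\label{hartree}
i\partial_t\Gamma=[-\Delta+W,\Gamma],\qquad
-\Delta W=\alpha\big(\rho_\Gamma-\rho_0-Z\delta_{2tv}\big),\qquad x\in\R^3 .
\end{equation}
Here $\rho_\Gamma(x)=\Gamma(x,x)$ and $\alpha>0$. The undisturbed gas is $\Gamma=F(-\Delta)$, with density $\rho_0=(2\pi)^{-3}\int F(|k|^2)\,dk$. We assume:

\medskip
(H1)\quad $F:[0,\infty)\to[0,\infty)$ is nonincreasing, and $F(E)\le C(1+E)^{-2}$.

\medskip
(H2)\quad $F$ is positive and $C^2$ on $[0,k_1^2]$ for some $k_1>|v|$.

\medskip\noindent
The Fermi--Dirac and Maxwell--Boltzmann distributions at any positive temperature satisfy these conditions for every $v$. At zero temperature, in units of the Fermi wave number $k_F$ and the Fermi energy, one has $F=2\cdot\one_{[0,1]}$ and $\alpha=8\pi/(k_Fa_0)$, where $a_0$ is the Bohr radius. Then (H2) says that the charge is slower than the Fermi velocity. Small $\alpha$ corresponds to high density, the regime in which the mean-field description is expected to apply.

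The Galilean transformation $\psi\mapsto e^{i(v\cdot x-t|v|^2)}\psi(x-2tv)$ takes stationary states $\gamma$ of $H=-\Delta+U$ to solutions of the first equation in \eqref{hartree} with $W=U(x-2tv)$. In the frame of the charge, the undisturbed gas is the Fourier multiplier $\mu(D)$, where $D=-i\nabla$ and
$$
\mu(k):=F(|k+v|^2).
$$
Linearization about $\mu(D)$ leads to Lindhard's response function and dielectric function,
\begin{equation}\label{chi}
\chi(\xi)=\frac1{(2\pi)^3}\int\frac{\mu(k)-\mu(k+\xi)}{|k+\xi|^2-|k|^2-i0}\,dk,
\qquad \epsilon(\xi)=1+\frac{\alpha\chi(\xi)}{|\xi|^2}.
\end{equation}
With $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, the resulting potential and force on the charge are
\begin{equation}\label{lindhard}
\hat U_\lin=-\frac{\alpha Z}{|\xi|^2\epsilon(\xi)},\qquad
\CalF_\lin=\frac{\alpha Z^2}{(2\pi)^3}\int\frac{\xi}{|\xi|^2}\,\Im\frac1{\epsilon(\xi)}\,d\xi .
\end{equation}

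\subsection{Formulation of the problem}

We measure decay like $|x|^{-2}$ by the norms
$$
\|u\|_K:=\sup_{R>0}R^{1/2}\|u\|_{L^2(|x|\ge R)},\qquad \|u\|_X:=\|u\|_K+\|u\|_{L^2},
$$
and call the corresponding Banach spaces $K$ and $X$. Let $H_0=-\Delta$. A \emph{steady wake} is a pair $(U,\gamma)$, where $U\in X$ is real and $\gamma$ is a bounded operator on $L^2(\R^3)$ with a bounded continuous kernel, such that
\begin{itemize}
\item[(i)] $\gamma$ commutes with $e^{-itH}$, where $H=H_0+U$;
\item[(ii)] $e^{itH_0}\gamma e^{-itH_0}\to\mu(D)$ weakly as $t\to-\infty$;
\item[(iii)] $-\Delta U=\alpha(\rho_\gamma-\rho_0-Z\delta_0)$ in the sense of distributions.
\end{itemize}
Conditions (i) and (iii) give a traveling wave of \eqref{hartree}. Condition (ii) is the radiation condition: wave packets arriving from infinity are occupied as in the undisturbed gas. The force exerted by the gas on the charge is
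\begin{equation}\label{force}
\CalF:=\frac{\alpha Z}{4\pi}\int(\rho_\gamma-\rho_0)(x)\,\frac{x}{|x|^3}\,dx .
\end{equation}
The problem is then the following.

\medskip
{\bf (P)} \emph{Show that a steady wake exists, and determine to what extent it is described by \eqref{lindhard}.}

\subsection{Previous results}

Nonlinear corrections to \eqref{lindhard} have been studied extensively by formal expansion and by numerical computation; see for example \cite{ENR,PRE,SAEZ}. Rigorous results for the Coulomb problem concern charges at rest. Frank, Lewin, Lieb and Seiringer \cite{FLLS} bound the energy of local perturbations of the Fermi sea, and Canc\`es, Cao and Stoltz \cite{CCS} treat planar defects. Closest to our setting, Levitt \cite{Le} constructs the state of a small static defect at positive temperature, in a periodic background, and shows that its potential decays faster than any power. His proof writes $\gamma=F(H)$ as a contour integral around the spectrum, a representation that is not available when $v\ne0$.

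The evolution of localized perturbations of $F(-\Delta)$ was studied by Lewin and Sabin \cite{LS1,LS2} for short-range interactions; see \cite{NY,BGLN} for the linearized Coulomb equation. Steady states defined by a condition like (ii) were constructed in \cite{BDM,Ni} for semiconductor models, in which the self-consistent field is confined to a bounded region. For a tracer particle in a dense ideal Fermi gas, see \cite{JMPP}.

In the classical Vlasov--Poisson setting, Arroyo-Rabasa and Winter \cite{AW} prove Debye screening of a repulsive charge at rest. H\"ofer and Winter \cite{HW} derive the stopping law from the nonlinear dynamics, including the recoil of the charge. They assume a screened interaction, a smooth potential for the charge, and a speed exceeding that of all plasma particles. We know of no earlier solution of (P) for any $v\ne0$.

\subsection{Main results}

Fix $F$ and $v$ satisfying (H1)--(H2), and any $\alpha_0>0$. Throughout, $0<\alpha\le\alpha_0$, and positive constants $c,C,\delta$ depend only on $F$, $v$, $\alpha_0$.

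\begin{theo}[Existence]\label{exist}
There are $c,C,\delta>0$ such that, if $Z^2\alpha\le c$, there is exactly one steady wake with $\|U\|_X\le\delta$. The potential $U\in X$ is analytic in $Z$, we have $0\le\gamma\le F(0)$ and $\rho_\gamma-\rho_0\in L^2\cap L^\infty$, and
\begin{equation}\label{Ubound}
\|U\|_X\le C|Z|\alpha^{1/2},\qquad \|U-U_\lin\|_X\le CZ^2\alpha .
\end{equation}
The charge is totally screened: if $\varphi\in C_c^\infty$ equals $1$ near the origin, then $\int(\rho_\gamma-\rho_0)\varphi(x/R)\,dx\to Z$ as $R\to\infty$.
\end{theo}

This covers small charges at any density, and any fixed charge, of either sign, at high density. The same is true of the next two results. Note that \eqref{force} converges absolutely.

\begin{theo}[Stopping power]\label{stop}
If $v\ne0$ and $Z^4\alpha$ is sufficiently small, then
\begin{equation}\label{relerr}
|\CalF-\CalF_\lin|\le C|Z|\alpha^{1/4}\,|\CalF_\lin| .
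\end{equation}
Moreover $-v\cdot\CalF\ge cZ^2\alpha^2$, and
\begin{equation}\label{coulog}
\CalF=-\frac{Z^2\alpha^2}{16\pi}\log\Big(\frac1\alpha\Big)\,\rho_<\,\frac{v}{|v|^3}+O(Z^2\alpha^2),
\end{equation}
where $\rho_<=(2\pi)^{-3}\int_{|k|<|v|}F(|k|^2)\,dk$ is the density of electrons slower than the charge.
\end{theo}

At zero temperature $\rho_<$ is proportional to $|v|^3$, and \eqref{coulog} is the linear friction law of \cite{FT}. For fixed $Z$, estimate \eqref{relerr} shows that Lindhard's formula also gives the correct constant under the logarithm as $\alpha\to0$.

\begin{theo}[Far field]\label{far}
If $v\ne0$ and $Z^4\alpha$ is sufficiently small, there is $\Phi\in L^2(\Sp)$ such that
$$
R^2U(Rx)\to\frac{\Phi(x/|x|)}{|x|^2}\quad\hbox{in }L^2(|x|\ge1)\hbox{ as }R\to\infty,
\qquad \|\Phi\|_{L^2(\Sp)}\ge cZ^2\alpha^2 .
$$
By contrast, $R^2U_\lin(Rx)\to0$ in $L^2(|x|\ge1)$.
\end{theo}

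Thus the decay in Theorem \ref{exist} is sharp, and the nonlinear correction dominates at large distances however small $Z\ne0$ may be. Linear theory gives decay like $|x|^{-3}$ \cite{MJS}, or $|x|^{-5/2}$ at zero temperature for some speeds \cite{EKV}. The inverse square term has been predicted on physical grounds. In the frame of the charge it is Landauer's residual resistivity dipole \cite{La,ZBS}; for classical plasmas, see Schr\"oder \cite{Sc}.

\subsection{Idea of the proof}

For small $U$, conditions (i)--(ii) determine $\gamma$, and
$$
\rho_\gamma=\rho_0-\chi(D)U+N(U),
$$
where $N$ collects the terms of order at least two in the Born series. Following the usual scheme \cite{LS2,Le}, we invert the linear response and write (iii) as
\begin{equation}\label{fixed}
U=U_\lin+M(D)N(U),\qquad M(\xi):=\frac{\alpha}{|\xi|^2+\alpha\chi(\xi)} .
\end{equation}
For $v\ne0$ the symbol $M$ is discontinuous at the origin, so $M(D)$ does not improve decay. Even for compactly supported $U$, scattering theory gives
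\begin{equation}\label{heur}
N(r\omega)\sim\frac{\rm const}{r^2}\int_0^\infty\!\!\int_{\Sp}|\mathsf t_s(\omega,\omega')|^2\big(\mu(s\omega')-\mu(s\omega)\big)\,d\omega'\,s^2ds,
\end{equation}
where $\mathsf t_s(\omega,\omega')\approx\hat U(s\omega-s\omega')$. We must therefore allow $U\sim|x|^{-2}$. We cannot allow anything larger, since attractive potentials with slower decay have bound states at arbitrarily small coupling. So no logarithm may be lost in estimating $N$.

However, $U\sim|x|^{-2}$ gives $\hat U\sim|\xi|^{-1}$, and then the gain and loss terms in \eqref{heur} each diverge logarithmically at $\omega'=\omega$. Only their difference is finite. We need this cancellation at all distances, for potentials with no smoothness, and for $\mu$ that may jump. To obtain it, we write $\mu(D)$ as a superposition of translations. For each translation the quadratic terms form a telescoping sum, up to terms that contain a finite difference of $U$; see \eqref{telescope}. The ends of the sum oscillate in the energy, and the finite differences gain a power of the spatial scale by Plancherel's theorem. As in the time-dependent analysis of \cite{LS2}, only the quadratic term needs special treatment. The higher ones are handled by restriction-type estimates.

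\subsection{Discussion and open problems}

The condition $Z^2\alpha\le c$ has the scaling of the threshold for binding: the Yukawa potential $-Z\alpha e^{-\sqrt\alpha|x|}/|x|$ acquires an eigenvalue when $Z\sqrt\alpha$ exceeds a constant. Once there are bound states, (ii) does not determine their occupation, and a further selection principle is needed. We do not treat that regime.

Nor do we treat speeds at or above the Fermi velocity at zero temperature. Above it, and for small $\alpha$, the function $\epsilon$ has real zeros (Remark \ref{plasmon}), so that the charge emits undamped plasmons. Other questions left open are the dynamical stability of the wake, the recoil of a charge of finite mass, and the analogue of Theorem \ref{exist} for the Vlasov--Poisson system. Our estimates are not uniform in the classical limit.

\medskip
{\bf Plan of the paper.} Section \ref{wave} expresses the density in terms of the potential, and Section \ref{linear} inverts the linear response. Section \ref{keysec} contains the nonlinear estimates. Theorems \ref{exist} and \ref{stop} are proved in Section \ref{proofs}, and Theorem \ref{far} in Section \ref{farsec}.

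\section{Wave operator construction}\label{wave}

\subsection{Notation}

We write $a\lesssim b$ for $a\le Cb$, $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. Inner products are linear in the second argument. Set $e_k(x)=e^{ik\cdot x}$, $B_r=\{|x|<r\}$, $A_r=B_{2r}\setminus B_r$, and
$$
[f]_{p,r}:=r^{-3/p}\|f\|_{L^p(A_r)} .
$$
Then $\|f\|_K$ is comparable to $\sup_r r^2[f]_{2,r}$, and it is invariant under $f\mapsto\lambda^2f(\lambda\,\cdot)$. Splitting $\R^3$ into a ball and its complement and optimizing the radius, we find
\begin{equation}\label{embed}
\|f\|_{L^{3/2,\infty}}\lesssim\|f\|_K,\qquad \|f\|_2\lesssim\|f\|_\infty^{1/4}\|f\|_K^{3/4}.
\end{equation}

For $s>0$ and a function $\nu$ on $\R^3$, let
$$
G_s^\pm(x):=\frac{e^{\pm is|x|}}{4\pi|x|},\qquad
P_s^\nu(x):=\frac{s}{(2\pi)^3}\int_{\Sp}\nu(s\omega)e^{is\omega\cdot x}\,d\omega .
$$
We identify kernels with their convolution operators. Thus $G_s^\pm=(H_0-s^2\mp i0)^{-1}$, and
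\begin{equation}\label{stone}
\nu(D)=\int_0^\infty P_s^\nu\,s\,ds,\qquad G_s^+-G_s^-=\pi i\,P_s^1 .
\end{equation}
A kernel $S$ is \emph{admissible}, with wave number $s$, if it is $G_s^\pm$, or $P_s^\nu$ with $\nu(s\,\cdot)$ the indicator of a spherical cap (possibly all of $\Sp$). This class is invariant under $x\mapsto-x$. For kernels $S_j$ and potentials $U_j$, we write
\begin{multline*}
[S_0U_1S_1\cdots U_nS_n](x,x')\\
:=\int S_0(x-y_1)U_1(y_1)S_1(y_1-y_2)\cdots U_n(y_n)S_n(y_n-x')\,dy_1\cdots dy_n .
\end{multline*}

\subsection{Modulus bounds}

\begin{lem}\label{cap}
Admissible kernels satisfy $|S(x)|\lesssim|x|^{-1}$, uniformly in $s$ and in the cap. Moreover,
\begin{equation}\label{Pmu}
|P_s^\mu(x)|\lesssim b(s)\min(s,|x|^{-1}),\qquad b(s):=F\big((s-|v|)_+^2\big)\lesssim(1+s)^{-4}.
\end{equation}
\end{lem}

\begin{proof}
Let $\CalC=\{\omega\cdot e>a\}$ with $|e|=1$, and let $x$ make an angle $\vartheta\in(0,\pi)$ with $e$. Then $\int_\CalC e^{i\omega\cdot x}d\omega=\int_{-1}^1e^{iu|x|}l(u)\,du$, where $l(u)\in[0,2\pi]$ is the angular measure of the section of $\CalC$ at height $u$. It is a monotone function of $(a-u\cos\vartheta)/\sqrt{1-u^2}$, whose derivative has the sign of $au-\cos\vartheta$. So $l$ has total variation at most $4\pi$, and integration by parts gives the first claim; $\vartheta=0,\pi$ follow by continuity. The sets $\{\mu>\tau\}$ are balls, and $\mu\le b(s)$ on $|k|\ge s$. Hence \eqref{Pmu} follows from $\mu=\int_0^\infty\one_{\{\mu>\tau\}}d\tau$.
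\end{proof}

By \eqref{embed} and the H\"older and Young inequalities in Lorentz spaces \cite{ON}, convolution with $|x|^{-1}$ maps $L^{6/5,2}$ to its dual $L^{6,2}$, and multiplication by $U\in K$ maps $L^{6,2}$ to $L^{6/5,2}$. Multiplication by a function in $L^{3,\infty}$, such as $|U|^{1/2}$ or $|\cdot-x|^{-1}$, maps $L^2$ to $L^{6/5,2}$ and $L^{6,2}$ to $L^2$. Thus, for any kernels bounded by $C/|x|$,
\begin{equation}\label{kato}
\big\||U|^{1/2}S|U'|^{1/2}\big\|_{L^2\to L^2}\lesssim\|U\|_K^{1/2}\|U'\|_K^{1/2},
\end{equation}
and for $n\ge2$, with absolutely convergent integrals,
\begin{equation}\label{absolute}
\big|[S_0U_1\cdots U_nS_n](x,x')\big|\le C^n\|U_1\|_2\|U_n\|_2\prod_{1<j<n}\|U_j\|_K .
\end{equation}

\subsection{Expansion of the density}

For $n\ge2$ and $U_j\in X$, define
\begin{equation}\label{Nn}
N_n^\nu(U_1,\dots,U_n)(x):=(-1)^n\sum_{j=0}^n\int_0^\infty[S_0^jU_1S_1^j\cdots U_nS_n^j](x,x)\,s\,ds,
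\end{equation}
where $S_i^j$ is $G_s^+$ for $i<j$, $P_s^\nu$ for $i=j$, and $G_s^-$ for $i>j$. By \eqref{Pmu} and \eqref{absolute},
\begin{equation}\label{Ninfty}
\|N_n^\mu(U_1,\dots,U_n)\|_\infty\le C^n\|U_1\|_2\|U_n\|_2\prod_{1<j<n}\|U_j\|_K .
\end{equation}
Set
$$
N(U):=\sum_{n\ge2}N_n^\mu(U,\dots,U),\qquad
\kappa(x):=2\Re\int_0^\infty G_s^+(x)P_s^\mu(-x)\,s\,ds .
$$
Note that $|\kappa(x)|\lesssim|x|^{-1}(1+|x|)^{-1}$, so $\kappa\in L^2$.

\begin{prop}\label{born}
If $U\in X$ is real and $\|U\|_K$ is small, there is exactly one bounded operator $\gamma$ satisfying {\rm(i)--(ii)}. It satisfies $0\le\gamma\le F(0)$, has a bounded continuous kernel, and
\begin{equation}\label{density}
\rho_\gamma=\rho_0-\kappa*U+N(U).
\end{equation}
\end{prop}

\begin{proof}
Since $U\in L^2$, the operator $H$ is self-adjoint on $H^2(\R^3)$. Kato's theorem \cite{Ka} states that if
$$
\sup_{z\notin\R}\big\||U|^{1/2}(H_0-z)^{-1}|U|^{1/2}\big\|<1,
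$$
then the strong limit $\Omega=\lim_{t\to-\infty}e^{itH}e^{-itH_0}$ exists, is unitary, and intertwines $H_0$ and $H$. The hypothesis holds by \eqref{kato}. Under (i), the limit in (ii) is $\Omega^*\gamma\Omega$. So (i)--(ii) are equivalent to $\gamma=\Omega\mu(D)\Omega^*$.

Let $g\in C_c^\infty$. As $\eta\downarrow0$, the Abel means
$$
g_\eta:=\eta\int_0^\infty e^{-\eta t}e^{-itH_0}e^{itH}g\,dt
=g+i\int_0^\infty e^{-\eta t}e^{-itH_0}Ue^{itH}g\,dt
$$
converge to $\Omega^*g$ in $L^2$. Since $Ue^{itH}g$ is bounded in $L^1$, we may take Fourier transforms pointwise. On $|k|=s$ this gives $\hat g_\eta=\hat f_{s,\eta}$, where
$$
f_{s,\eta}=g-U(H-s^2+i\eta)^{-1}g=\sum_{n\ge0}\big(-U(H_0-s^2+i\eta)^{-1}\big)^ng .
$$
By the modulus bounds and dominated convergence, $f_{s,\eta}$ tends to $f_s:=\sum_n(-UG_s^-)^ng$ in $L^{6/5,2}\subset L^1+L^{4/3}$. By the Stein--Tomas theorem \cite{To}, restriction of the Fourier transform is bounded from the latter space to $L^2$ of the sphere. Hence $\widehat{\Omega^*g}=\hat f_s$ on almost every sphere $|k|=s$, and $\langle g,\gamma g\rangle=\int_0^\infty\langle f_s,P_s^\mu f_s\rangle\,s\,ds$. That is,
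$$
\gamma(x,x')=\sum_{j,l\ge0}(-1)^{j+l}\int_0^\infty[(G_s^+U)^jP_s^\mu(UG_s^-)^l](x,x')\,s\,ds .
$$
The term with $j+l=0$ is the kernel of $\mu(D)$. Those with $j+l=1$ have integrands bounded by $C\|U\|_2\|P_s^\mu\|_{L^{6,2}}\lesssim s^{1/2}b(s)\|U\|_2$, and the others are controlled by \eqref{absolute}. So the series converges absolutely and uniformly. Each term is continuous, as one sees by approximating the first and last factors $U$ in $L^2$ by test functions. Setting $x'=x$ gives \eqref{density}.
\end{proof}

\section{Linearized bounds}\label{linear}

\subsection{The response function}

Write $q=|\xi|$ and $a=v\cdot\xi/|\xi|$. Let
$$
\phi(u):=\frac1{8\pi^2}\int_{u^2}^\infty F(E)\,dE,\qquad
h(z):=\int_\R\frac{\phi(u)}{u-z-i0}\,du\quad(\Im z\ge0).
$$
Thus $\phi$ is the one-dimensional marginal of $(2\pi)^{-3}F(|k|^2)$. By (H1) and boundedness of the Hilbert transform, $\phi,h\in W^{1,p}(\R)$ for $1<p<\infty$. In particular $h$ is bounded and continuous in the closed upper half-plane. By (H2), $\phi$ is $C^3$ and $h$ is $C^2$ on $(-k_1,k_1)$. Set
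$$
g_q(u):=\frac{\phi(u-q/2)-\phi(u+q/2)}q,\qquad g_0(u):=-\phi'(u)=\frac{uF(u^2)}{4\pi^2}.
$$
Each $g_q$ is odd, nonnegative for $u\ge0$, and not identically zero.

\begin{lem}\label{response}
We have $\hat\kappa=\chi$, and
\begin{equation}\label{chih}
\chi=\frac{h(a-q/2)-h(a+q/2)}{2q}=\frac12\int\frac{g_q(u)}{u-a-i0}\,du,\qquad \Im\chi=\frac\pi2g_q(a).
\end{equation}
As a function of $(q,a)$, $\chi$ is continuous on $[0,\infty)\times[-|v|,|v|]$, is $C^1$ for $q\le q_0:=k_1-|v|$, and takes no value in $(-\infty,0]$. Moreover,
\begin{equation}\label{chibounds}
|\chi|\lesssim(1+q)^{-1},\qquad|\nabla_\xi\chi|\lesssim q^{-1}+\Lambda(\xi),
\end{equation}
where $0\le\Lambda\in L^3(\R^3)$ vanishes for $q<q_0$.
\end{lem}

\begin{proof}
We have $\kappa(x)=2\Re\,(2\pi)^{-3}\int\mu(k)G_{|k|}^+(x)e^{-ik\cdot x}dk$. Replace $G^+_{|k|}$ by the kernel of $(H_0-|k|^2-i\eta)^{-1}$ and take the Fourier transform. After the substitution $k\mapsto k+\xi$ in the conjugate term, we get \eqref{chi} with $i\eta$ in place of $i0$. Integration over planes orthogonal to $\xi$ gives the first expression in \eqref{chih}, with $a+i\eta/2q$ in place of $a$. This is $O(1/q)$ uniformly in $\eta$, so we may let $\eta\downarrow0$ in the sense of tempered distributions. This proves $\hat\kappa=\chi$ and \eqref{chih}.

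For $q\le q_0$ we have $\chi=-\frac12\int_{-1/2}^{1/2}h'(a+\tau q)\,d\tau$, which is $C^1$ in $(q,a)$, while $|\nabla_\xi a|\le|v|/q$. For $q\ge q_0$,
$$
|\nabla_\xi\chi|\lesssim q^{-2}+q^{-1}\big(|h'(a-q/2)|+|h'(a+q/2)|\big).
$$
The last term is in $L^3(q\ge q_0)$, by integration along rays. This proves the regularity statements and \eqref{chibounds}.

Finally, suppose that $\chi$ is real, so that $g_q(a)=0$. We claim that $g_q$ vanishes on $[-|a|,|a|]$. This is clear if $a=0$. If $a\ne0$, then $q>0$ by (H2), and $\phi$ is constant between $u_0:=\big||a|-q/2\big|$ and $|a|+q/2$. Hence $F=0$ on $(u_0^2,\infty)$, and $\phi=0$ on $[u_0,\infty)$. By (H2), $u_0>|a|$, so $u_0=q/2-|a|$, and the claim follows. Therefore
$$
\chi=\int_{|a|}^\infty\frac{u\,g_q(u)}{u^2-a^2}\,du>0 .\qedhere
$$
\end{proof}

\subsection{Inversion}

\begin{prop}\label{mult}
The symbol $M$ in \eqref{fixed} satisfies $|M|\lesssim\alpha/(q^2+\alpha)$. The operator $M(D)$ is bounded on $L^2$, $L^2(|x|^2dx)$, $K$ and $X$, uniformly in $\alpha$. Moreover,
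\begin{equation}\label{Ulin}
\|U_\lin\|_2\lesssim|Z|\alpha^{3/4},\quad
\big\||x|U_\lin\big\|_2\lesssim|Z|\alpha^{1/4},\quad
\|U_\lin\|_X\lesssim|Z|\alpha^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
For bounded $q$, the values of $\chi$ lie in a compact set disjoint from $(-\infty,0]$. For large $q$, we have $\alpha|\chi|\le q^2/2$. Hence $|q^2+\alpha\chi|\ge c(q^2+\alpha)$. With \eqref{chibounds}, this gives
$$
|M|\lesssim\frac\alpha{q^2+\alpha},\qquad|\nabla M|\lesssim\frac\alpha{q^2+\alpha}\,(q^{-1}+\Lambda).
$$
It follows that $\|M\|_2\lesssim\alpha^{3/4}$ and $\|\nabla M\|_2\lesssim\alpha^{1/4}$. Since $\hat U_\lin=-ZM$ and $\|u\|_K^2\le\|u\|_2\||x|u\|_2$, we obtain \eqref{Ulin}.

Boundedness on $L^2$ is clear. By the Hardy and Sobolev inequalities,
$$
\|\nabla(M\hat u)\|_2\lesssim\|\nabla\hat u\|_2+\|\hat u/q\|_2+\|\Lambda\|_3\|\hat u\|_6\lesssim\|\nabla\hat u\|_2,
$$
which is boundedness on $L^2(|x|^2dx)$. Splitting $u\in K$ at radius $R$, we get
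$$
R^{1/2}\|M(D)u\|_{L^2(|x|\ge R)}\lesssim R^{-1/2}\big\||x|u\big\|_{L^2(B_R)}+R^{1/2}\|u\|_{L^2(|x|\ge R)}\lesssim\|u\|_K .
$$
The same splitting shows that $\hat u\in L^6+L^2$, so that $M(D)u$ is well defined.
\end{proof}

\begin{rem}\label{plasmon}
Suppose $F=2\cdot\one_{[0,1]}$ and $|v|>1$. For $1<a\le|v|$ and $0\le q\le a-1$, the support of $g_q$ lies in $(-a,a)$, so $\chi<0$ by \eqref{chih}. Then $q^2+\alpha\chi$ changes sign on this interval when $\alpha$ is small. Thus (H2) cannot be dropped from Proposition \ref{mult}.
\end{rem}

\section{Key estimates}\label{keysec}

This section proves the following bound.

\begin{prop}\label{key}
For $n\ge2$ and $U_1,\dots,U_n\in X$,
\begin{equation}\label{keybound}
\|N_n^\mu(U_1,\dots,U_n)\|_K\le C^n\prod_{j=1}^n\|U_j\|_K .
\end{equation}
If one of the $U_j$ vanishes on $B_L$, the bound holds with an extra factor $L^{-1/100}$.
\end{prop}

The second assertion is used only for Theorem \ref{far}. For $L\le1$ it follows from the first.

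\subsection{Reduction to unit wave number}

Choose $0\le\psi\in C_c^\infty((1/2,2))$ with $\sum_{\lambda\in2^{\mathbb Z}}\psi(s/\lambda)=1$ for $s>0$. Call $\nu$ \emph{elementary} if $\nu(k)=\psi(|k|)\one_B(k)$ for some ball $B$. In that case $P_s^\nu$ is $\psi(s)$ times an admissible kernel. We have
$$
\mu(k)=\sum_{\lambda\in2^{\mathbb Z}}\int_0^{b(\lambda/2)}\psi(|k|/\lambda)\one_{\{\mu>\tau\}}(k)\,d\tau ,
$$
and each integrand has the form $\nu(k/\lambda)$ with $\nu$ elementary. A change of variables gives
$$
N_n^{\nu(\cdot/\lambda)}(U_1,\dots,U_n)(x)=\lambda^3N_n^\nu(U_1^\lambda,\dots,U_n^\lambda)(\lambda x),
\qquad U^\lambda:=\lambda^{-2}U(\cdot/\lambda).
$$
The $K$ norm of this function is $\lambda\|N_n^\nu(U_1^\lambda,\dots,U_n^\lambda)\|_K$. Also $\|U^\lambda\|_K=\|U\|_K$, and $U^\lambda$ vanishes on $B_{\lambda L}$ if $U$ vanishes on $B_L$. Since $\sum_\lambda(\lambda+\lambda^{99/100})b(\lambda/2)<\infty$, it suffices to prove Proposition \ref{key} with $\mu$ replaced by an elementary $\nu$, uniformly in the ball $B$.

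For the rest of this section, all wave numbers lie in $[1/4,4]$, and $R,R'$ range over $2^{\mathbb Z}$.

\subsection{Localized sources}

We use the following known estimates, in which $f$ is supported in a ball of radius $\ell\ge1$ and $g$ is arbitrary:
\begin{align}
\|\hat f(s\,\cdot)\|_{L^2(\Sp)}&\lesssim\ell^{1/2}\|f\|_2,&
\|\hat g(s\,\cdot)\|_{L^2(\Sp)}&\lesssim\|g\|_{4/3},\label{trace}\\
\|G_s^\pm f\|_4&\lesssim\ell^{1/2}\|f\|_2,&
\|G_s^\pm g\|_4&\lesssim\|g\|_{4/3}.\label{lap}
\end{align}
The first line consists of the trace lemma \cite[Theorem 7.1.26]{Ho} and the Stein--Tomas theorem. The second is due to Ruiz and Vega \cite{RV} and to Kenig, Ruiz and Sogge \cite{KRS}; both bounds are contained in \cite[Theorem 1.1]{IS}. Composing \eqref{trace} with its dual, we see that \eqref{lap} holds for all admissible kernels.

Let $\theta(\ell):=\min(1,\ell)^{1/4}$, and
$$
\|g\|_Y:=\|g\|_4+\|g\|_{12}+\sup_{x_0\in\R^3,\,r>0}r^{-1/2}\|g\|_{L^2(x_0+B_r)} .
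$$

\begin{lem}\label{ball}
If $S$ is admissible and $f$ is supported in a ball of radius $\ell>0$, then $\|Sf\|_Y\lesssim\theta(\ell)\,\ell^{1/2}\|f\|_2$.
\end{lem}

\begin{proof}
Let $\ell\le1$. By Lemma \ref{cap} and the Hardy--Littlewood--Sobolev and Minkowski inequalities, the three parts of $\|Sf\|_Y$ are bounded by multiples of $\|f\|_{12/11}$, $\|f\|_{4/3}$ and $\|f\|_1$. Each of these is $O(\ell^{3/4}\|f\|_2)$.

Let $\ell\ge1$. The Cauchy--Schwarz inequality gives $\|Sf\|_\infty\lesssim\ell^{1/2}\|f\|_2$. Together with \eqref{lap}, this controls the first two parts, and the third for $r\le1$. For $r\ge1$ and $S=P_s^\nu$, use the trace lemma and its dual. For $S=G_s^\pm$, the required bound is that of Agmon and H\"ormander \cite{AH}. We recall the argument, since the two balls need not be concentric. The symbol of $G_s^+$ is the sum of a bounded function, whose contribution is at most $C\|f\|_2$, and of finitely many terms which, after a rotation, have the form $m(p)(p_1-a(p')-i0)^{-1}$, with $m\in C_c^\infty$ and $a$ real. The first factor acts by convolution with an $L^1$ function. The second acts as
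$$
f\mapsto i\int_{-\infty}^{x_1}e^{i(x_1-y_1)a(D')}f(y_1,\cdot)\,dy_1,
$$
and maps $L^1_{x_1}L^2_{x'}$ to $L^\infty_{x_1}L^2_{x'}$. This gives the bound $(r\ell)^{1/2}\|f\|_2$ on any ball of radius $r$. The case of $G_s^-$ follows by conjugation.
\end{proof}

\begin{lem}\label{beta}
Let $u$ be supported in $A_R$, with $\|u\|_2\le R^{-1/2}$. There is a function $\beta_u\ge0$ with
\begin{equation}\label{betabound}
[\beta_u]_{5,r}\lesssim1/\max(r,R)\qquad(r>0),
\end{equation}
such that, whenever $|f(y)|\le|u(y)|/|y-x|$ for all $y$, and $S$ is admissible,
\begin{equation}\label{betause}
\|Sf\|_Y\lesssim\theta(R)\beta_u(x),\qquad\int|fg|\lesssim\beta_u(x)\|g\|_Y .
\end{equation}
\end{lem}

\begin{proof}
Put
$$
\beta_u(x):=\sum_{\ell\in2^{\mathbb Z}}\ell^{-1}\min(\ell,R)^{1/2}\|u\|_{L^2(x+A_\ell)} .
$$
The part of $f$ in $x+A_\ell$ is supported in a ball of radius $2\min(\ell,R)$, so \eqref{betause} follows from Lemma \ref{ball} and the definition of $Y$. If $|x|\le R/2$ or $|x|\ge4R$, only boundedly many $\ell$ contribute, all comparable to $\max(|x|,R)$, and $\beta_u(x)\lesssim1/\max(|x|,R)$. For $|x|\le4R$, only $\ell\le6R$ contribute. By Young's inequality, the function $(|u|^2*\one_{A_\ell})^{1/2}$ has $L^5$ norm $O(\ell^{3/5}\|u\|_2)$. Thus
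$$
\|\beta_u\|_{L^5(B_{4R})}\lesssim\sum_{\ell\le6R}\ell^{1/10}R^{-1/2}\lesssim R^{3/5}R^{-1}.\qedhere
$$
\end{proof}

\subsection{Terms of order three and higher}

\begin{lem}\label{two}
Let $S_0,S_1$ be admissible, $\|U\|_K\le1$ and $\|V\|_K\le1$. Then
$$
\CalA(x):=\big\||V|^{1/2}\,[S_1US_0](\cdot,x)\big\|_2
$$
satisfies $r[\CalA]_{4,r}\lesssim1$ for all $r>0$. If $U$ or $V$ vanishes on $B_L$, $L\ge1$, then $r[\CalA]_{4,r}\lesssim L^{-1/12}$.
\end{lem}

\begin{proof}
Let $u=U\one_{A_R}$ and $w=|V|^{1/2}\one_{A_{R'}}$, and let $\CalA_{R,R'}$ be the corresponding function, so that $\CalA\le\sum\CalA_{R,R'}$. We have $\|w\|_4\le R'^{-1/4}$ and $\|w\|_{12/5}\lesssim R'^{1/4}$. Pairing these with the $L^4$ and $L^{12}$ bounds in \eqref{betause}, we obtain
$$
\CalA_{R,R'}\lesssim\min(R',1/R')^{1/4}\theta(R)\beta_u,
$$
and hence
\begin{equation}\label{A5}
r[\CalA_{R,R'}]_{5,r}\lesssim\min(R',1/R')^{1/4}\theta(R).
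\end{equation}
This is summable over $R\le1$ and all $R'$.

For $R\ge1$, we apply \eqref{betause} in the other variable. For fixed $y$, it gives $\|[S_1uS_0](y,\cdot)\|_{L^2(B_{2r})}\lesssim r^{1/2}\beta_u(y)$. By Fubini's theorem and \eqref{betabound},
\begin{equation}\label{A2}
r[\CalA_{R,R'}]_{2,r}\lesssim\|w\beta_u\|_2\le\|w\|_4\|\beta_u\|_{L^4(A_{R'})}\lesssim\frac{R'^{1/2}}{\max(R,R')}\le R^{-1/2}.
\end{equation}
Since $\frac14=\frac16\cdot\frac12+\frac56\cdot\frac15$, H\"older's inequality applied to \eqref{A5} and \eqref{A2} gives
$$
r[\CalA_{R,R'}]_{4,r}\lesssim\min(R',1/R')^{5/24}R^{-1/12}.
$$
Summation proves both assertions; in the second, only terms with $R\ge L/2$ or $R'\ge L/2$ occur.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $n\ge3$]
Normalize $\|U_j\|_K=1$. Factoring each of $U_2,\dots,U_{n-1}$ into two square roots, we have
$$
\big|[S_0U_1\cdots U_nS_n](x,x)\big|\le\CalA(x)\CalA'(x)\prod_{j=2}^{n-2}\big\||U_j|^{1/2}S_j|U_{j+1}|^{1/2}\big\|_{L^2\to L^2},
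$$
where $\CalA$ and $\CalA'$ are as in Lemma \ref{two}, with $(U,V)=(U_1,U_2)$ and $(U_n,U_{n-1})$. Since $r^2[\CalA\CalA']_{2,r}\lesssim1$, estimate \eqref{keybound} follows from \eqref{kato}.

Suppose that $U_j$ vanishes on $B_L$, $L\ge1$. If $j\in\{1,2,n-1,n\}$, Lemma \ref{two} gives an extra factor $L^{-1/12}$. Otherwise, note that $S_j$ maps $L^{6/5,2}\subset L^{12/11}+L^{4/3}$ to $L^4$, by the Hardy--Littlewood--Sobolev inequality and \eqref{lap}. So the $j$th factor in the product is $O(\|U_j\|_2^{1/2})=O(L^{-1/4})$.
\end{proof}

\subsection{The cancellation estimate}

At second order, the three terms of \eqref{Nn} must be estimated together. Separate estimates would give the next bound with $\ell$ in place of $\ell^{9/10}$, and this is not summable over dyadic scales.

\begin{lem}\label{cancel}
Let $\nu$ be elementary, let $U_1,U_2\in L^2$ be supported in $B_\ell$, and let $r\ge\ell\ge1$. Then
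$$
\|N_2^\nu(U_1,U_2)\|_{L^1(B_r)}\lesssim r\,\ell^{9/10}\|U_1\|_2\|U_2\|_2 .
$$
\end{lem}

\begin{proof}
Normalize $\|U_j\|_2=1$, and drop the index $s$. For any $\nu\in L^2$ supported in $1/4\le|k|\le4$, set
$$
Q^\nu(x):=\int[G^+U_1G^+U_2P^\nu+G^+U_1P^\nu U_2G^-+P^\nu U_1G^-U_2G^-](x,x)\,s\,ds .
$$
This converges absolutely and is linear in $\nu$.

\medskip\noindent
\emph{Step 1: a bound without cancellation.} We claim that
\begin{equation}\label{crude}
\|Q^\nu\|_{L^1(B_r)}\lesssim r\ell\,\|\nu\|_2 .
\end{equation}
By Lemma \ref{ball} applied to the middle kernel, the first term in the bracket is at most $C\ell\,\|U_1G^+(x-\cdot)\|_2\|U_2P^\nu(\cdot-x)\|_2$. As functions of $x$, these two factors have $L^2(B_r)$ norms $O(r^{1/2})$ and, by the dual trace lemma, $O(r^{1/2}\|\nu(s\,\cdot)\|_{L^2(\Sp)})$. The third term is symmetric. The second contributes
$$
(2\pi)^{-3}\int\nu(k)\,G^+_{|k|}(U_1e_k)(x)\;G^-_{|k|}(U_2e_{-k})(x)\,dk,
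$$
and both functions of $x$ have $L^2(B_r)$ norm $O((r\ell)^{1/2})$ by Lemma \ref{ball}. This proves \eqref{crude}.

\medskip\noindent
\emph{Step 2: a single translation.} Fix $\zeta\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$, and let $\nu_z(k)=\zeta(|k|)e^{ik\cdot z}$, where $|z|\le\ell$. We claim that
\begin{equation}\label{single}
\|Q^{\nu_z}\|_{L^1(B_r)}\lesssim r\,\ell^{1/2}(1+|z|)^{1/2}.
\end{equation}
By \eqref{stone}, $\pi iP^{\nu_z}=\zeta(s)\tau_z(G^+-G^-)$, where $\tau_zf=f(\cdot+z)$. Move $\tau_z$ to the left, using $U_j\tau_z=\tau_zU_j^z$ with $U_j^z=U_j(\cdot-z)$. With $V_j:=U_j-U_j^z$, the six resulting terms telescope to
\begin{equation}\label{telescope}
\begin{aligned}
\pi i\,Q^{\nu_z}(x)=\int\zeta(s)\big[\,&G^+U_1^zG^+U_2^zG^+-G^-U_1G^-U_2G^-\\
&+G^+V_1G^-U_2G^-+G^+U_1^zG^+V_2G^-\big](x+z,x)\,s\,ds .
\end{aligned}
\end{equation}

In each of the first two terms, the kernels depend on $s$ only through $e^{\pm is(d_0+d_1+d_2)}$, where $d_0,d_1,d_2$ are the three distances involved. Integration in $s$ gives a rapidly decreasing function of $d_0+d_1+d_2$. We may therefore replace each kernel by $g(x)=|x|^{-1}(1+|x|)^{-3}$. The $L^1(\R^3)$ norm of the result is at most $C\|g\|_2^2\|g\|_1\lesssim1$.

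For fixed $s$, the $L^1(B_r)$ norm of the third term is at most
\begin{equation}\label{HS}
\|\one_{B_{2r}}G^+V_1G^-\one_{B_{2\ell}}\|_\HS\;\|U_2G^-\one_{B_{2r}}\|_\HS .
\end{equation}
The second factor is $O(r^{1/2})$. In the first, $V_1$ is supported in $B_{2\ell}$, so we may truncate the kernel $G^+$ to $B_{4r}$ and the kernel $G^-$ to $B_{4\ell}$. The Fourier transform of $\one_{B_d}(x)G^\pm(x)$ is $m_d^\pm(|p|)$, where
$$
m_d^\pm(a)=\frac1a\int_0^de^{\pm isu}\sin(au)\,du,\qquad\int_0^\infty|m_d^\pm(a)|^2a\,da\lesssim d\quad(d\ge1).
$$
To see the last bound, use Plancherel's theorem for $a\ge1/8$, and $|m_d^\pm(a)|\lesssim\min(d^2,1/a)$ for $a\le1/8$. For nonnegative $f_1,f_2$, bipolar coordinates give
$$
\int f_1(|p+\xi|)f_2(|p|)\,dp\le\frac{2\pi}{|\xi|}\int_0^\infty f_1(a)\,a\,da\int_0^\infty f_2(a)\,a\,da .
$$
So the square of the first factor in \eqref{HS} is bounded by a constant times
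$$
\iint|m^+_{4r}(|p+\xi|)|^2|\hat V_1(\xi)|^2|m^-_{4\ell}(|p|)|^2\,dp\,d\xi
\lesssim r\ell\int\frac{|\hat V_1(\xi)|^2}{|\xi|}\,d\xi\lesssim r\ell|z| ,
$$
where we used $|\hat V_1|^2\le2|z||\xi||\hat U_1|^2$. The fourth term is estimated in the same way, after transposition. This proves \eqref{single}.

\medskip\noindent
\emph{Step 3: superposition.} Let $\nu$ be elementary, and write $\nu(k)=\int e^{ik\cdot z}w(z)\,dz$ with $\|w\|_2\lesssim1$. Since $\nu$ is a fixed Lipschitz function times the indicator of a convex subset of $B_2$, we have $\|\nu(\cdot+p)-\nu\|_2^2\lesssim|p|$. Averaging over $|p|\le1/d$ and using Plancherel's theorem, we get $\|w\|_{L^2(|z|>d)}\lesssim d^{-1/2}$. As $\nu=\zeta(|k|)\nu$, it follows that
$$
\nu=\int_{|z|\le d}w(z)\nu_z\,dz+\nu',\qquad\|\nu'\|_2\lesssim d^{-1/2},
$$
with $\nu'$ supported in $1/4\le|k|\le4$. For $1\le d\le\ell$, estimates \eqref{single} and \eqref{crude} give
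$$
\|Q^\nu\|_{L^1(B_r)}\lesssim r\big(\ell^{1/2}d^2+\ell\,d^{-1/2}\big).
$$
Take $d=\ell^{1/5}$.
\end{proof}

\subsection{The quadratic term}

\begin{proof}[Proof of Proposition \ref{key} for $n=2$]
Normalize $\|U_j\|_K=1$, and decompose both potentials over dyadic shells. Let $u=U_1\one_{A_R}$, $u'=U_2\one_{A_{R'}}$, and $Q=N_2^\nu(u,u')$. We assume $R'\le R$; the other case follows by reading each product of kernels backwards.

By \eqref{betause}, $|[S_0uS_1u'S_2](x,x)|\lesssim\theta(R')\beta_u(x)\beta_{u'}(x)$ for admissible $S_j$. Hence
\begin{equation}\label{Q1}
r^2[Q]_{5/2,r}\lesssim\theta(R')\min(1,r/R).
\end{equation}
This is summable over $R'\le R\le1$.

Now let $R\ge1$. The $L^1(B_{2r})$ norm of $[S_0uS_1u'S_2](x,x)$ is at most
\begin{multline*}
\|\one_{B_{2r}}S_0\one_{B_{2R}}\|_{L^2\to L^2}\,\|uS_1\one_{B_{2R'}}\|_\HS\,\|u'S_2\one_{B_{2r}}\|_\HS\\
\lesssim(rR)^{1/2}\cdot(R'/R)^{3/2}\cdot(r/R')^{1/2}=rR'/R,
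\end{multline*}
by Lemmas \ref{ball} and \ref{cap}. Combining this with Lemma \ref{cancel}, applied with $\ell=2R$ on the ball of radius $2\max(r,R)$, we have the two bounds
$$
r^2[Q]_{1,r}\lesssim\frac{R'}R,\qquad
r^2[Q]_{1,r}\lesssim\max(1,R/r)\,R^{-1/10}\Big(\frac R{R'}\Big)^{1/2}.
$$
Their geometric mean with weights $1/3$ and $2/3$ gives
\begin{equation}\label{Q2}
r^2[Q]_{1,r}\lesssim\max(1,R/r)\,R^{-1/15}.
\end{equation}
Since $\frac12=\frac16+\frac56\cdot\frac25$, H\"older's inequality applied to \eqref{Q1} and \eqref{Q2} yields
$$
r^2[Q]_{2,r}\lesssim\theta(R')^{5/6}R^{-1/90}\qquad\hbox{for all }r>0.
$$
The sum over $R'\le R$ is $O((1+\log R)R^{-1/90})$. Summing over $R\ge1$ proves \eqref{keybound}. If one of the potentials vanishes on $B_L$, only $R\ge L/2$ occur, and the sum is $O(L^{-1/100})$.
\end{proof}

\section{Proof of Theorems \ref{exist} and \ref{stop}}\label{proofs}

\subsection{Existence and uniqueness}

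By Proposition \ref{key}, \eqref{Ninfty} and \eqref{embed}, the multilinear maps $N_n^\mu:X^n\to X$ have norms at most $C^n$. So $N$ is analytic near $0$ in the complex space $X$, with
$$
\|N(U)-N(U')\|_X\lesssim\big(\|U\|_X+\|U'\|_X\big)\|U-U'\|_X,\qquad N(0)=0.
$$
Let $U$ be real and small in $X$. By Proposition \ref{born} and Lemma \ref{response}, $U$ is the potential of a steady wake if and only if
$$
(|\xi|^2+\alpha\chi)\hat U=\alpha\big(\widehat{N(U)}-Z\big),
$$
that is, if and only if \eqref{fixed} holds. The operator $\gamma$ is then unique.

By Proposition \ref{mult}, we may fix $\delta>0$, independent of $\alpha$, so that $M(D)N$ has Lipschitz constant at most $1/2$ on the ball $\|U\|_X\le\delta$. If $|Z|^2\alpha\le c$ with $c$ small, then $\|U_\lin\|_X\le\delta/2$ by \eqref{Ulin}. Hence \eqref{fixed} has exactly one solution in this ball, and it satisfies \eqref{Ubound}. The solution is a uniform limit of iterates that are holomorphic in $Z$. It is real for real $Z$, because $N$ preserves real functions and $M(-\xi)=\overline{M(\xi)}$.

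Since $\chi$ is bounded and $\kappa\in L^2$, formula \eqref{density} gives $\rho_\gamma-\rho_0\in L^2\cap L^\infty$. Finally, by (iii),
$$
\int(\rho_\gamma-\rho_0)\varphi(x/R)\,dx-Z=-\frac1{\alpha R^2}\int U(x)(\Delta\varphi)(x/R)\,dx .
$$
For fixed $\alpha$ this is $O(1/R)$, since $U\in K$ and $\Delta\varphi$ vanishes near the origin. Theorem \ref{exist} is proved. \qed

\subsection{The stopping power}

Let $v\ne0$ and let $Z^4\alpha$ be small. Then $Z^2\alpha\le(Z^4\alpha\,\alpha_0)^{1/2}$ is small as well. Write $N=N(U)$. By \eqref{Ninfty}, \eqref{keybound} and \eqref{embed},
$$
\|N\|_\infty\lesssim\|U\|_2^2,\qquad\|N\|_2\lesssim\|U\|_2^{1/2}\|U\|_K^{3/2}.
$$
Inserting this in \eqref{fixed} and using Young's inequality, we get $\|U\|_2\lesssim|Z|\alpha^{3/4}+|Z|^3\alpha^{3/2}$. Since $Z^2\alpha^{3/4}\lesssim1$, we conclude that
\begin{equation}\label{refined}
\|U\|_2\lesssim|Z|\alpha^{3/4},\qquad\|N\|_\infty\lesssim Z^2\alpha^{3/2},\qquad\|N\|_2\lesssim Z^2\alpha^{9/8}.
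\end{equation}

By \eqref{density} and \eqref{fixed}, $\rho_\gamma-\rho_0=\sigma_1+\sigma_2$, where
$$
\hat\sigma_1=Z\chi M=Z(1-1/\epsilon),\qquad\sigma_2=N-(\chi M)(D)N .
$$
We have $\|\sigma_2\|_2\lesssim Z^2\alpha^{9/8}$ and $\|\sigma_2\|_\infty\lesssim\|N\|_\infty+\|M\|_2\|N\|_2\lesssim Z^2\alpha^{3/2}$. Splitting the integral at $|x|=\alpha^{-1/4}$, we see that $\sigma_2$ contributes to \eqref{force} at most
$$
C\alpha|Z|\big(\alpha^{-1/4}\|\sigma_2\|_\infty+\alpha^{1/8}\|\sigma_2\|_2\big)\lesssim|Z|^3\alpha^{9/4}.
$$
For $\sigma_1$ we use Parseval's formula, which applies because $x/|x|^3\in L^{4/3}+L^2$ and $\chi M\in L^{4/3}\cap L^2$. The contribution is $\alpha Z^2(2\pi)^{-3}\int i\xi|\xi|^{-2}(1-1/\epsilon)\,d\xi$. Since the real part of $1/\epsilon$ is even, this equals
\begin{equation}\label{Flin}
\CalF_\lin=-\frac{\alpha^2Z^2}{(2\pi)^3}\int\frac{\xi\,\Im\chi(\xi)}{|q^2+\alpha\chi(\xi)|^2}\,d\xi .
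\end{equation}
By \eqref{chih}, $(v\cdot\xi)\Im\chi$ is nonnegative, and it is positive for $q\le q_0$ and $a\ne0$. The denominator is bounded there. Hence $-v\cdot\CalF_\lin\ge cZ^2\alpha^2$. Together with $|\CalF-\CalF_\lin|\lesssim|Z|^3\alpha^{9/4}$, this proves \eqref{relerr} and the lower bound for $-v\cdot\CalF$.

It remains to evaluate the integral in \eqref{Flin}. The regions $q\le\sqrt\alpha$ and $q\ge q_0$ contribute $O(1)$, by \eqref{chibounds} and $|q^2+\alpha\chi|\ge c(q^2+\alpha)$. In between,
$$
|q^2+\alpha\chi|^{-2}=q^{-4}\big(1+O(\alpha/q^2)\big),\qquad\Im\chi=\frac{aF(a^2)}{8\pi}+O(q).
$$
Up to $O(1)$, the integral is therefore
$$
\frac12\log\Big(\frac1\alpha\Big)\int_{\Sp}\omega\,\frac{(v\cdot\omega)F((v\cdot\omega)^2)}{8\pi}\,d\omega
=\frac{(2\pi)^3}{16\pi}\log\Big(\frac1\alpha\Big)\rho_<\frac v{|v|^3}.
$$
This gives \eqref{coulog}, and proves Theorem \ref{stop}. \qed

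\section{The far field: proof of Theorem \ref{far}}\label{farsec}

Say that $f\in K$ has \emph{profile} $J\in L^2(\Sp)$ if $R^2f(Rx)\to|x|^{-2}J(x/|x|)$ in $L^2(|x|\ge1)$ as $R\to\infty$. In that case $\|J\|_{L^2(\Sp)}\le\|f\|_K$. It follows that the functions with a profile form a closed subspace of $K$, on which the profile depends continuously on $f$.

Let $U$ be the wake potential and $U_L:=U\one_{B_L}$. By the second part of Proposition \ref{key},
\begin{equation}\label{approx}
N(U_L)\to N(U)\quad\hbox{in }K\hbox{ as }L\to\infty .
\end{equation}
We compute the profile of $N(U_L)$, bound it from below uniformly in $L$, and then apply $M(D)$.

\subsection{The profile of the scattered density}

Fix $L$, and define the transition operator and its matrix elements by
$$
T_s:=\sum_{n\ge0}U_L(-G_s^+U_L)^n,\qquad\mathsf t_s(\omega,\omega'):=\langle e_{s\omega},T_se_{s\omega'}\rangle .
$$
By the modulus bounds, $T_s$ and $T_sP_s^\mu T_s^*$ define bounded forms on $L^\infty(B_L)$, with norms at most $C_L$ and $C_Lb(s)$. Multiplying out the series gives
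$$
T_s-T_s^*=-T_s(G_s^+-G_s^-)T_s^*=-T_s^*(G_s^+-G_s^-)T_s .
$$
With \eqref{stone}, this yields the optical theorem,
\begin{equation}\label{optical}
-\frac{(4\pi)^2}s\Im\mathsf t_s(\omega,\omega)=\int|\mathsf t_s(\omega,\omega')|^2d\omega'=\int|\mathsf t_s(\omega',\omega)|^2d\omega' .
\end{equation}

\begin{lem}\label{profile}
With $c_0=(4\pi)^{-2}(2\pi)^{-3}$, the function $N(U_L)$ has profile
$$
J_L(\omega)=c_0\int_0^\infty\!\!\int_{\Sp}|\mathsf t_s(\omega,\omega')|^2\big(\mu(s\omega')-\mu(s\omega)\big)\,d\omega'\,s^2ds .
$$
\end{lem}

\begin{proof}
Summing \eqref{Nn}, we have
\begin{equation}\label{NT}
N(U_L)(x)=\int_0^\infty\Big([G_s^+T_sP_s^\mu T_s^*G_s^-]-2\Re[G_s^+(T_s-U_L)P_s^\mu]\Big)(x,x)\,s\,ds .
\end{equation}
For $|x|\ge2L$, the expression in parentheses is at most $C_Lb(s)|x|^{-2}$. By dominated convergence, it suffices to show that $r^2N(U_L)(r\omega)\to J_L(\omega)$ for each $\omega$ not parallel to $v$.

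Let $x=r\omega$ and $r\to\infty$. Uniformly for $y\in B_L$, and for almost every $s$,
\begin{align*}
rG_s^\pm(x-y)&=(4\pi)^{-1}e^{\pm is(r-\omega\cdot y)}+o(1),\\
rP_s^\mu(y-x)&=\frac i{(2\pi)^2}\Big(\mu(s\omega)e^{-is(r-\omega\cdot y)}-\mu(-s\omega)e^{is(r-\omega\cdot y)}\Big)+o(1).
\end{align*}
The first line is elementary. For the second, suppose first that $\mu(s\,\cdot)$ is replaced by the indicator of a cap $\CalC$ with axis parallel to $v$, and that $\pm\omega\notin\partial\CalC$. Stationary phase at $\pm\omega$ gives the displayed terms. Away from these points, one integration by parts leaves oscillatory integrals over $\CalC$ and $\partial\CalC$. They tend to zero, since the phase has only two critical points on $\partial\CalC$. Now apply this to $\CalC=\{\mu(s\,\cdot)>\tau\}$ and integrate in $\tau$, using Lemma \ref{cap} for domination. For each $\tau$, the condition $\pm\omega\notin\partial\CalC$ fails for only finitely many $s$, so the second line follows.

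Insert these expansions in \eqref{NT}. The first term gives the part of $J_L$ containing $\mu(s\omega')$. In the second, the part containing $\mu(-s\omega)$ carries a factor $e^{2isr}$, and tends to zero by the Riemann--Lebesgue lemma. Since $\int U_L$ is real, what remains is $(2\pi)^{-3}\int\mu(s\omega)\Im\mathsf t_s(\omega,\omega)\,s\,ds$. By \eqref{optical}, this is the other part of $J_L$.
\end{proof}

By \eqref{approx}, $N(U)$ has the profile $J=\lim_{L\to\infty}J_L$.

\subsection{Positivity of the dipole moment}

\begin{lem}\label{dipole}
$\int_{\Sp}(v\cdot\omega)J(\omega)\,d\omega\ge cZ^2\alpha^2$.
\end{lem}

\begin{proof}
Write $a=v\cdot\omega$, $a'=v\cdot\omega'$ and $\mu(s\omega)=m_s(a)$, where $m_s(a)=F(s^2+|v|^2+2sa)$ is nonincreasing. By \eqref{optical},
$$
\iint|\mathsf t_s(\omega,\omega')|^2\big(f(a)-f(a')\big)\,d\omega\,d\omega'=0
$$
for every bounded $f$. Adding this identity with $f(a)=am_s(a)-\int_0^am_s$, we obtain
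\begin{equation}\label{positive}
\int(v\cdot\omega)J_L\,d\omega=c_0\int_0^\infty\!\!\iint|\mathsf t_s(\omega,\omega')|^2\,w_s(a,a')\,d\omega\,d\omega'\,s^2ds,
\end{equation}
where $w_s(a,a'):=\int_{a'}^a\big(m_s(a')-m_s(u)\big)\,du\ge0$.

The function $F$ is not constant on $(0,\infty)$, and the open intervals with endpoints $(s\pm|v|)^2$, $s>0$, cover $(0,\infty)$. So we can choose $s_0>0$ and
$$
(s_0-|v|)^2<E_0<E_1<(s_0+|v|)^2\qquad\hbox{with }F(E_0)>F(E_1).
$$
Let $I$ be a small interval around $s_0$, and let $\CalC,\CalC'$ be small caps around $v/|v|$ and $-v/|v|$. Then $w_s\ge c$ on $I\times\CalC\times\CalC'$. On this set, $s(\omega-\omega')$ is close to $2s_0v/|v|\ne0$. Near that point the functions $M/\alpha$ are equicontinuous and bounded above and below in modulus, uniformly in $\alpha$. So we may fix $I,\CalC,\CalC'$, independently of $\alpha$, such that
$$
\Big|\int_\CalC\int_{\CalC'}M(s\omega-s\omega')\,d\omega'd\omega\Big|\ge c\alpha\qquad(s\in I).
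$$

For $s\in I$, let $f=\int_\CalC e_{s\omega}\,d\omega$ and $f'=\int_{\CalC'}e_{s\omega'}\,d\omega'$. Both are $O((1+|x|)^{-1})$ by Lemma \ref{cap}. By \eqref{absolute},
$$
\int_\CalC\int_{\CalC'}\mathsf t_s\,d\omega'd\omega=\langle f,T_sf'\rangle=\langle f,U_Lf'\rangle+O(\|U\|_2^2).
$$
The image of $d\omega\,d\omega'$ on $\CalC\times\CalC'$ under $\xi=s(\omega-\omega')$ has compact support and density $O(1/|\xi|)=O(1)$. Hence, as $L\to\infty$, uniformly for $s\in I$,
$$
\langle f,U_Lf'\rangle\to\int_\CalC\int_{\CalC'}\hat U(s\omega-s\omega')\,d\omega'd\omega,\qquad\hat U=-ZM+M\widehat{N(U)} .
$$
The term $M\widehat{N(U)}$ contributes $O(\alpha\|N(U)\|_2)$. By \eqref{refined}, for large $L$ and small $Z^2\alpha$,
$$
\Big|\int_\CalC\int_{\CalC'}\mathsf t_s\,d\omega'd\omega\Big|\ge c|Z|\alpha-CZ^2\alpha^{3/2}\ge\frac c2|Z|\alpha\qquad(s\in I).
$$
By the Cauchy--Schwarz inequality, the right side of \eqref{positive} is at least a constant times $Z^2\alpha^2$. Let $L\to\infty$.
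\end{proof}

\subsection{Conclusion}

By \eqref{Ulin}, $|x|U_\lin\in L^2$, so $U_\lin$ has profile zero. Let $N^R(x)=R^2N(U)(Rx)$ and $N^\infty(x)=|x|^{-2}J(x/|x|)$. Then
$$
R^2\big(M(D)N(U)\big)(Rx)=M(D/R)N^R(x).
$$
By Proposition \ref{mult} and dilation, the operators $M(D/R)$ are uniformly bounded on $L^2$ and on $L^2(|x|^2dx)$. They converge strongly on $L^2$ to $\chi_0(D)^{-1}$, where $\chi_0(\xi)=-\frac12h'(v\cdot\xi/|\xi|)$. By Lemma \ref{response}, $\chi_0$ and $1/\chi_0$ are homogeneous of degree zero and $C^1$ away from the origin. The proof of Proposition \ref{mult} shows that they define bounded operators on $L^2$, $L^2(|x|^2dx)$ and $K$.

Fix $\eta>0$. By scaling, the parts of $N^R$ outside $B_\eta$ converge in $L^2$ to the corresponding part of $N^\infty$. The parts of $N^R$ and $N^\infty$ inside $B_\eta$ have norm $O(\eta^{1/2})$ in $L^2(|x|^2dx)$, so their images are $O(\eta^{1/2})$ in $L^2(|x|\ge1)$. Letting $R\to\infty$ and then $\eta\to0$, we find
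$$
R^2U(R\,\cdot)\to\chi_0(D)^{-1}N^\infty\qquad\hbox{in }L^2(|x|\ge1).
$$
The limit belongs to $K$ and is homogeneous of degree $-2$. It therefore equals $|x|^{-2}\Phi(x/|x|)$ for some $\Phi\in L^2(\Sp)$. By Lemma \ref{dipole} and the boundedness of $\chi_0(D)$ on $K$,
$$
Z^2\alpha^2\lesssim\|J\|_{L^2(\Sp)}=\|N^\infty\|_K\lesssim\|\Phi\|_{L^2(\Sp)} .
$$
This completes the proof of Theorem \ref{far}. \qed

\begin{thebibliography}{BGLN}\small

\bibitem[AH]{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976).

\bibitem[AW]{AW} A. Arroyo-Rabasa and R. Winter, \emph{Debye screening for the stationary Vlasov--Poisson equation in interaction with a point charge}, Comm. Partial Differential Equations 46 (2021); arXiv:2005.09764.

\bibitem[BDM]{BDM} N. Ben Abdallah, P. Degond and P. A. Markowich, \emph{On a one-dimensional Schr\"odinger--Poisson scattering model}, Z. Angew. Math. Phys. 48 (1997).

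\bibitem[BGLN]{BGLN} D. Bian, E. Grenier, L. Lafl\`eche and Q.-H. Nguyen, \emph{Quantum Landau damping with Coulomb repulsion in the whole space}, arXiv:2609.02040.

\bibitem[CCS]{CCS} \'E. Canc\`es, L.-L. Cao and G. Stoltz, \emph{A reduced Hartree--Fock model of slice-like defects in the Fermi sea}, Nonlinearity 33 (2020); arXiv:1807.06960.

\bibitem[ENR]{ENR} P. M. Echenique, R. M. Nieminen and R. H. Ritchie, \emph{Density functional calculation of stopping power of an electron gas for slow ions}, Solid State Commun. 37 (1981).

\bibitem[EKV]{EKV} D. Else, R. Kompaneets and S. V. Vladimirov, \emph{Shielding of a moving test charge in a quantum plasma}, Phys. Rev. E 82 (2010); arXiv:1007.0175.

\bibitem[FT]{FT} E. Fermi and E. Teller, \emph{The capture of negative mesotrons in matter}, Phys. Rev. 72 (1947).

\bibitem[FLLS]{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, \emph{Energy cost to make a hole in the Fermi sea}, Phys. Rev. Lett. 106 (2011).

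\bibitem[HW]{HW} R. M. H\"ofer and R. Winter, \emph{A fast point charge interacting with the screened Vlasov--Poisson system}, Anal. PDE 17 (2024), 2451--2507.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[IS]{IS} A. D. Ionescu and W. Schlag, \emph{Agmon--Kato--Kuroda theorems for a large class of perturbations}, Duke Math. J. 131 (2006); arXiv:math/0409313.

\bibitem[JMPP]{JMPP} M. Jeblick, D. Mitrouskas, S. Petrat and P. Pickl, \emph{Free time evolution of a tracer particle coupled to a Fermi gas in the high-density limit}, Comm. Math. Phys. 356 (2017).

\bibitem[Ka]{Ka} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966).

\bibitem[KRS]{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987).

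\bibitem[La]{La} R. Landauer, \emph{Spatial variation of currents and fields due to localized scatterers in metallic conduction}, IBM J. Res. Develop. 1 (1957).

\bibitem[Le]{Le} A. Levitt, \emph{Screening in the finite-temperature reduced Hartree--Fock model}, Arch. Ration. Mech. Anal. 238 (2020); arXiv:1810.03342.

\bibitem[LS1]{LS1} M. Lewin and J. Sabin, \emph{The Hartree equation for infinitely many particles I. Well-posedness theory}, Comm. Math. Phys. 334 (2015).

\bibitem[LS2]{LS2} M. Lewin and J. Sabin, \emph{The Hartree equation for infinitely many particles II. Dispersion and scattering in 2D}, Anal. PDE 7 (2014).

\bibitem[Li]{Li} J. Lindhard, \emph{On the properties of a gas of charged particles}, Dan. Mat. Fys. Medd. 28 (1954), no. 8.

\bibitem[MJS]{MJS} D. Montgomery, G. Joyce and R. Sugihara, \emph{Inverse third power law for the shielding of test particles}, Plasma Phys. 10 (1968).

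\bibitem[NR]{NR} J. Neufeld and R. H. Ritchie, \emph{Passage of charged particles through plasma}, Phys. Rev. 98 (1955).

\bibitem[NY]{NY} T. T. Nguyen and C. You, \emph{Plasmons for the Hartree equations with Coulomb interaction}, arXiv preprint (2023).

\bibitem[Ni]{Ni} F. Nier, \emph{The dynamics of some quantum open systems with short-range nonlinearities}, Nonlinearity 11 (1998).

\bibitem[ON]{ON} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963).

\bibitem[PRE]{PRE} J. M. Pitarke, R. H. Ritchie and P. M. Echenique, \emph{Quadratic response theory of the energy loss of charged particles in an electron gas}, Phys. Rev. B 52 (1995).

\bibitem[RV]{RV} A. Ruiz and L. Vega, \emph{On local regularity of Schr\"odinger equations}, Internat. Math. Res. Notices (1993), no. 1.

\bibitem[SAEZ]{SAEZ} A. Salin, A. Arnau, P. M. Echenique and E. Zaremba, \emph{Dynamic nonlinear screening of slow ions in an electron gas}, Phys. Rev. B 59 (1999).

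\bibitem[Sc]{Sc} H. Schr\"oder, \emph{Inverse square law for the potential of a moving test particle caused by strongly scattered electrons}, Plasma Phys. 17 (1975), 1135.

\bibitem[To]{To} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975); for the endpoint, see E. M. Stein, \emph{Harmonic Analysis}, Princeton, 1993, Chapter IX.

\bibitem[ZBS]{ZBS} W. Zwerger, L. B\"onig and K. Sch\"onhammer, \emph{Exact scattering theory for the Landauer residual-resistivity dipole}, Phys. Rev. B 43 (1991).

\end{thebibliography}

\end{document}
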